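\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\Ddb}{\mathbb{D}}
\newcommand{\Ndb}{\mathbb{N}}
\newcommand{\Rdb}{\mathbb{R}}
\newcommand{\Tdb}{\mathbb{T}}
\newcommand{\Zdb}{\mathbb{Z}}
\newcommand{\Ep}{\mathcal{E}_p}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dilation and $p$-complete polynomial boundedness]{Dilation of $p$-completely polynomially bounded operators on $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


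\begin{abstract}
A loose dilation of an operator $T$ on $L^p(\Omega)$, $1<p<\infty$, is a factorization $T^n=QU^nJ$, $n\geq 0$, where $U$ is an invertible operator on another $L^p$-space and $\{U^n : n\in\Zdb\}$ is bounded. Arhancet and Le Merdy asked for a description of the operators which have one, and whether $p$-complete polynomial boundedness is sufficient, as it is for $p=2$ by Paulsen's theorem. We answer both questions. For every $p\neq 2$ there is a $p$-completely polynomially bounded contraction on $L^p([0,1])$ without a loose dilation. In general, $T$ has a loose dilation if and only if it satisfies a von Neumann type inequality for polynomials whose coefficients act on quotients of subspaces of $\ell^p_m$. The inequality with matrix coefficients and constant $1$ characterizes the operators with a strict dilation. Finally, for $p\neq 2$ we construct a $p$-completely polynomially bounded Ritt operator without a loose dilation, and a Ritt operator which has a loose dilation but is not $R$-Ritt.
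\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$ and let $T$ be a bounded operator on a space $L^p(\Omega)$. A \emph{loose dilation} of $T$ is a representation
\begin{equation}\label{1Dil}
T^n=QU^nJ,\qquad n\geq 0,
\end{equation}
where $U$ is an invertible operator on some $L^p(\widetilde\Omega)$ with $\sup_{n\in\Zdb}\norm{U^n}<\infty$, and where $J\colon L^p(\Omega)\to L^p(\widetilde\Omega)$ and $Q\colon L^p(\widetilde\Omega)\to L^p(\Omega)$ are bounded. The dilation is \emph{strict} if $J,Q$ are contractions and $U$ is an isometry. Such a formula transfers estimates from the shift $S$ on $\ell^p_\Zdb$ to $T$ \cite{CW}. In particular it provides a constant $C$ such that
\begin{equation}\label{1VN}
\Bignorm{\sum_{n\geq 0} T^n\otimes a_n}_{B(L^p(\Omega;E))}\,\leq\, C\,\Bignorm{\sum_{n\geq 0} S^n\otimes a_n}_{B(\ell^p_\Zdb(E))}
\end{equation}
whenever $E=\ell^p_m$, $m\geq 1$, and $(a_n)$ is a finite sequence in $B(E)$. An operator satisfying this estimate is called \emph{$p$-completely polynomially bounded}. If the estimate is only required for $m=1$, the operator is called \emph{$p$-polynomially bounded}.

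For $p=2$, the theorems of Sz.-Nagy \cite{NF} and Paulsen \cite{Pa} show that complete polynomial boundedness is equivalent to the existence of a loose dilation. For $p\neq 2$, an operator has a strict dilation exactly when it is dominated by a positive contraction \cite{AS,CRW,Pe}. Loose dilations were studied by Arhancet and Le Merdy \cite{AL}, following work of Fr\"ohlich and Weis on semigroups \cite{FW}. They proved that an $R$-Ritt operator has a loose dilation if and only if it is $p$-polynomially bounded, if and only if the operator and its adjoint satisfy square function estimates. By adapting Pisier's solution of the Halmos problem \cite{P2}, they also showed that $p$-polynomial boundedness does not suffice for general operators. They left two problems. The first is to characterize the operators with a loose dilation \cite[Section 4]{AL}. The second is to decide whether all $p$-completely polynomially bounded operators have one \cite[Section 5]{AL}.

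Dilations have since been constructed for further classes of operators, see for instance \cite{AFL,FG,LMR}, but to our knowledge these two problems have remained open. Pisier's factorization theorem for $p$-completely bounded maps \cite{P1} does not settle them, because it produces quotients of subspaces of $L^p$-spaces. Moreover the Arveson--Wittstock extension theorem has no general analogue for $p\neq 2$ \cite{Lee}.

Both problems are solved in this paper. The second has a negative answer for every $p\neq 2$. In Theorem \ref{4Main} we construct a $p$-completely polynomially bounded contraction on $L^p([0,1])$ for which (\ref{1Dil}) is impossible, even if $U$ is allowed to act on an arbitrary super-reflexive space. Dilating the first $N$ powers of this contraction on an $L^p$-space requires constants of order $\log N$, which is the worst possible behaviour for a power bounded operator.

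The first problem is solved by enlarging the class of coefficient spaces. Theorem \ref{3Main} states that $T$ has a loose dilation if and only if (\ref{1VN}) holds, with a uniform constant, for all quotients $E$ of subspaces of the spaces $\ell^p_m$. The best constant is then the least possible value of $\norm{Q}\norm{J}$ among dilations with $U$ isometric. For $p=2$ the new spaces $E$ are Hilbert spaces, and one recovers Paulsen's criterion. The same proof shows that $p$-complete polynomial boundedness amounts to the existence of a \emph{nonlinear} dilation. When $C=1$ and $p\neq 2$, this nonlinear dilation is forced to be linear. We deduce in Theorem \ref{3Strict} that the matrix inequality with $C=1$ characterizes strict dilations, and that polynomials of degree one are enough to test it.

In Section 5 we return to Ritt operators and show that the $R$-boundedness assumption of \cite{AL} cannot be removed from either characterization. For every $p\neq 2$, a $p$-completely polynomially bounded Ritt operator on $L^p$ may have no dilation on any UMD space, and a Ritt operator with a loose dilation may fail to be $R$-Ritt (Theorem \ref{5Main}).

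For $p>2$, all the examples are built on Rosenthal's spaces \cite{Ro}, which are weighted intersections of $\ell^p$ and $\ell^2$ and are complemented in $L^p$. A polynomial inequality which holds for each of the two norms holds on their intersection. A dilation need not pass to the intersection, because the operators $QU^{-n}J$ have to be bounded for both norms at once. Section 2 collects the required facts on these spaces, together with other background. The separation argument of Section 3 is modelled on Kwapie\'n's description of operators factoring through $L^p$ \cite{Kw} and on \cite{P1}.

\bigskip
Banach spaces are complex, dualities are bilinear, and $p'=\frac{p}{p-1}$. We write $B(X,Y)$ for the bounded operators from $X$ into $Y$, and $B(X)=B(X,X)$. The open unit disc is $\Ddb$ and the unit circle is $\Tdb$. The shift on $\ell^p_\Zdb$, or on $\ell^p_\Zdb(X)$, is given by $(Sf)_j=f_{j-1}$. The symbol $\lesssim$ denotes an inequality up to a constant independent of the variables under consideration. For ultraproducts we refer to \cite{He}. We use that an ultraproduct of $L^p$-spaces is an $L^p$-space, as a Banach lattice, and that ultrapowers of super-reflexive spaces are reflexive.

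\section{Preliminaries on dilations and Rosenthal spaces}

It will be convenient to allow arbitrary spaces in (\ref{1Dil}), and to keep track of the number of powers involved.

\begin{definition}\label{2Def}
Let $X,Z$ be Banach spaces, let $T\in B(X)$ and let $N\in\{1,2,\ldots,\infty\}$. An $N$-dilation of $T$ on $Z$ consists of $J\in B(X,Z)$, $Q\in B(Z,X)$ and an invertible $U\in B(Z)$ such that
$$
\kappa=\norm{Q}\norm{J}\sup_{n\in\Zdb}\norm{U^n}^2<\infty
$$
and $T^n=QU^nJ$ for all integers $0\leq n\leq N$. We call $\kappa$ its cost. A dilation is an $\infty$-dilation, and a loose dilation is a dilation on an $L^p$-space.
\end{definition}

Let $\Ep$ be the class of all quotients of subspaces of the spaces $\ell^p_m$, $m\geq 1$. It is stable under finite $\ell^p$-sums. If $V\colon L^p(\Omega)\to L^p(\Omega')$ is bounded and $E\in\Ep$, then
\begin{equation}\label{2Tensor}
\norm{V\otimes I_E\colon L^p(\Omega;E)\to L^p(\Omega';E)}\leq\norm{V}.
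\end{equation}
Indeed this is Fubini's theorem for $E=\ell^p_m$, and the inequality passes to subspaces and quotients of $E$.

Let $E,F\in\Ep$ and let $\varphi(z)=\sum_n a_nz^n$ be a polynomial with coefficients in $B(E,F)$. For $T\in B(L^p(\Omega))$ we put
$$
\varphi(T)=\sum_n T^n\otimes a_n\colon L^p(\Omega;E)\longrightarrow L^p(\Omega;F),
\qquad\hbox{and}\qquad \norm{\varphi}_p=\norm{\varphi(S)}.
$$
When $E=F=\ell^p_m$ we call $\varphi$ a \emph{matrix polynomial}. In this case $\varphi(T)$ makes sense on $\ell^p_m(X)$ for an operator $T$ on any Banach space $X$, and so does $p$-complete polynomial boundedness. This property is preserved by similarities, finite direct sums and restrictions to invariant subspaces.

The next lemma is the transference principle of \cite{CW}, with coefficients.

\begin{lemma}\label{2Transfer}
Suppose that $T\in B(X)$ has an $N$-dilation of cost $\kappa$ on an $L^p$-space. Then $\norm{\varphi(T)}\leq\kappa\norm{\varphi}_p$ for every matrix polynomial $\varphi$ of degree at most $N$. If $X$ is an $L^p$-space, the same holds for coefficients in $B(E)$, for every $E\in\Ep$.
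\end{lemma}

\begin{proof}
We have $\varphi(T)=(Q\otimes I_E)\varphi(U)(J\otimes I_E)$. In both cases, tensoring with $I_E$ does not increase the norms of $Q$, $J$ and $U^n$. Put $M=\sup_n\norm{U^n}$ and $d=\deg\varphi$, and write $U$ for $U\otimes I_E$. Given $z\in L^p(\widetilde\Omega;E)$ and $L\geq 1$, let $f_j=U^{-j}z$ for $-d\leq j\leq L$ and $f_j=0$ otherwise. Then $\sum_n(I\otimes a_n)f_{j-n}=U^{-j}\varphi(U)z$ for $0\leq j\leq L$. By Fubini's theorem,
$$
(L+1)M^{-p}\norm{\varphi(U)z}^p\,\leq\,\norm{\varphi}_p^p\,(L+d+1)M^p\norm{z}^p.
$$
Letting $L\to\infty$ gives $\norm{\varphi(U)}\leq M^2\norm{\varphi}_p$.
\end{proof}

\begin{remark}\label{2Rem}
The following facts will be used repeatedly.

(1) Lemma \ref{2Transfer} for unimodular scalars and the maximum principle show that $\sup_{\Ddb}\norm{\varphi(z)}\leq\norm{\varphi}_p$ for matrix polynomials. Next let $X$ be a subspace of an $L^p$-space and let $R\in B(X)$ with $\norm{R}\leq\frac12$. Since $\norm{I_X\otimes a}\leq\norm{a}$ on $\ell^p_m(X)$, Cauchy's inequalities yield
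\begin{equation}\label{2Small}
\norm{\psi(R)}_{B(\ell^p_m(X))}\leq 2\sup_{z\in\Ddb}\norm{\psi(z)}
\end{equation}
for every bounded holomorphic function $\psi\colon\Ddb\to B(\ell^p_m)$.

(2) A dilation on a complemented subspace of an $L^p$-space gives a loose dilation: extend $U$ by the identity on a complement. Gaussian variables embed any Hilbert space isometrically as such a subspace. By Sz.-Nagy's theorem, Hilbert space contractions therefore have loose dilations and are $p$-completely polynomially bounded.

(3) Let $X$ be reflexive. Taking adjoints turns an $N$-dilation of $T^*$ on $Z$ into an $N$-dilation of $T$ on $Z^*$ with the same cost, and likewise with $T$ and $T^*$ interchanged. Transposing the coefficients shows that $T$ is $p$-completely polynomially bounded if and only if $T^*$ is $p'$-completely polynomially bounded.

(4) Let $L$ be an $L^p$-space and let $\Theta\colon X\to L$ and $\Pi\colon L\to X$ be bounded, with $\Pi\Theta=I_X$. For $T\in B(X)$ put $\widetilde T=\Theta T\Pi$. Then $\widetilde T$ is similar to $T\oplus 0$, and $T^n=\Pi\widetilde T^n\Theta$ for $n\geq 0$. Thus an $N$-dilation of $\widetilde T$ gives one of $T$ on the same space. The zero operator on $\ker\Pi$ is dilated by the shift on $\ell^p_\Zdb(L)$. Hence if $T$ has a loose dilation, or is $p$-completely polynomially bounded, then so has or is $\widetilde T$.
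\end{remark}

We now recall some notions needed in Section 5. A set $\mathcal T\subset B(X)$ is $R$-bounded if
$$
\mathbb E\Bignorm{\sum_k\varepsilon_kT_kx_k}^2\lesssim\mathbb E\Bignorm{\sum_k\varepsilon_kx_k}^2
$$
for all finite families $(T_k)$ in $\mathcal T$ and $(x_k)$ in $X$, where the $\varepsilon_k$ are independent random signs. An operator $T$ is \emph{Ritt} if the set $\{T^n,\ n(T^n-T^{n-1}) : n\geq 1\}$ is bounded, and \emph{$R$-Ritt} if this set is $R$-bounded. On $L^p$-spaces both properties pass to the adjoint. If $T$ is $R$-Ritt, then its spectrum lies in $\Ddb\cup\{1\}$ and
\begin{equation}\label{2Res}
\bigl\{(\lambda-1)(\lambda-T)^{-1}\, :\, \lambda\in\Tdb\setminus\{1\}\bigr\}\quad\hbox{is $R$-bounded},
\end{equation}
see \cite[Lemma 2.7]{AL}. For $0<\gamma<\frac{\pi}{2}$, the Stolz domain $B_\gamma$ is the interior of the convex hull of $1$ and the disc $\{\vert z\vert<\sin\gamma\}$. The following statement combines \cite{LM} and \cite[Theorems 3.1 and 4.8]{AL}.

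\begin{theorem}\label{2AL}
For a Ritt operator $T$ on an $L^p$-space, the following are equivalent.
\begin{itemize}
\item[(i)] For some $\gamma<\frac{\pi}{2}$, we have $\norm{\varphi(T)}\lesssim\sup_{B_\gamma}\vert\varphi\vert$ for scalar polynomials $\varphi$.
\item[(ii)] $T$ is $R$-Ritt and has a loose dilation.
\item[(iii)] $T$ is $R$-Ritt and $p$-polynomially bounded.
\end{itemize}
\end{theorem}

For $j\geq 0$ let $\Delta_j=\{e^{it} : 2^{-j-1}\pi\leq\vert t\vert\leq 2^{-j}\pi\}$. For $m\in C^\infty(\Tdb)$, let $\var(m,\Delta)$ be the integral of $\vert m'\vert$ over $\Delta\subset\Tdb$, and put
$$
\norm{m}_{\M}=\norm{m}_\infty+\sup_{j\geq 0}\var(m,\Delta_j).
$$
The vector-valued Marcinkiewicz theorem (\cite{Bo}, \cite[Theorem 4.3]{Bl}) and transference \cite[Theorem 2.8]{BGM} give the next result.

\begin{theorem}\label{2Marc}
Let $U$ be an invertible operator on a UMD space with $\sup_{n\in\Zdb}\norm{U^n}<\infty$. Then $\norm{\sum_{n\in\Zdb}\widehat m(n)U^n}\lesssim\norm{m}_{\M}$ for $m\in C^\infty(\Tdb)$.
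\end{theorem}

Assume now that $p>2$. Given a countable set $\Gamma$ and a weight $w\colon\Gamma\to(0,1]$, the Rosenthal space $X_w$ consists of the families $a=(a_s)_{s\in\Gamma}$ for which
$$
\norm{a}=\max\bigl\{\norm{a}_{\ell^p},\norm{wa}_{\ell^2}\bigr\}
$$
is finite. Finitely supported families are dense in $X_w$. Rosenthal \cite{Ro} proved that $X_w$ is isomorphic to a complemented subspace of $L^p$. To obtain a contraction in Section 4 we need precise constants, so we include a proof.

\begin{lemma}\label{2Ros}
There are linear maps $\Theta_w\colon X_w\to L^p([0,1])$ and $\Pi_w\colon L^p([0,1])\to X_w$ such that $\Pi_w\Theta_w=I$, $\norm{\Pi_w}\leq 1$ and, for every $\delta>0$,
$$
\norm{\Theta_wa}_{L^p}\leq(1+\delta)\norm{a}_{\ell^p}+M_\delta\norm{wa}_{\ell^2},\qquad a\in X_w,
$$
where $M_\delta$ depends only on $p$ and $\delta$.
\end{lemma}

\begin{proof}
Define $\lambda_s\in(0,1]$ by $\lambda_s^{1/2-1/p}=w_s$. Let $(\theta_s)$ be independent symmetric variables on $[0,1]$ with values in $\{-1,0,1\}$, such that $\theta_s\neq 0$ with probability $\lambda_s$. Put
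$$
\Theta_wa=\sum_s a_s\lambda_s^{-1/p}\theta_s,\qquad (\Pi_wf)_s=\lambda_s^{-1/p'}\int_0^1 f\theta_s .
$$
Then $\Pi_w\Theta_wa=a$ for finitely supported $a$. Bessel's inequality gives $\norm{w\Pi_wf}_{\ell^2}\leq\norm{f}_{L^2}\leq\norm{f}_{L^p}$. It also shows that $f\mapsto(\lambda_s^{-1}\int f\theta_s)_s$ is a contraction from $L^2$ into $L^2(\Gamma,\lambda)$. This map is clearly a contraction from $L^\infty$ into $L^\infty(\Gamma,\lambda)$. The Riesz--Thorin theorem then yields $\norm{\Pi_wf}_{\ell^p}\leq\norm{f}_{L^p}$.

Let $0<\rho<1$. There is a constant $K$ such that, for all $x,y\in\Cdb$,
$$
\tfrac12\bigl(\vert x+y\vert^p+\vert x-y\vert^p\bigr)\leq\vert x\vert^p+(1+\rho)\vert y\vert^p+K\vert x\vert^{p-2}\vert y\vert^2 .
$$
Indeed the left side is at most $(1+\rho)\vert y\vert^p$ when $\vert y\vert/\vert x\vert$ is large enough, and otherwise the inequality follows from Taylor's formula at order two. Let $a$ be finitely supported and $f=\Theta_wa$. Apply this inequality successively, with $x$ a partial sum of $f$ and $y$ the next term, and integrate. The $s$-th term has $L^p$-norm $\vert a_s\vert$ and $L^2$-norm $w_s\vert a_s\vert$, and the partial sums have $L^p$-norm at most $\norm{f}_{L^p}$. By independence and H\"older's inequality we obtain
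$$
\norm{f}_{L^p}^p\leq(1+\rho)\norm{a}_{\ell^p}^p+K\norm{f}_{L^p}^{p-2}\norm{wa}_{\ell^2}^2 .
$$
By Young's inequality the last term is at most $\rho\norm{f}_{L^p}^p+K'\norm{wa}_{\ell^2}^p$. It remains to choose $\rho$ with $\frac{1+\rho}{1-\rho}\leq(1+\delta)^p$ and to extend $\Theta_w$ by density.
\end{proof}

\section{Characterizing loose and strict dilations}

In this section $1<p<\infty$, $X=L^p(\Omega)$ is nonzero and $T\in B(X)$. For $N\in\{1,2,\ldots,\infty\}$, let $C_N(T)$ be the least $C\in[1,\infty]$ such that
\begin{equation}\label{3Ineq}
\norm{\varphi(T)}\leq C\norm{\varphi}_p
\end{equation}
for all matrix polynomials of degree at most $N$. Let $D_N(T)$ be the least $C\in[1,\infty]$ such that (\ref{3Ineq}) holds for all $E\in\Ep$ and all polynomials of degree at most $N$ with coefficients in $B(E)$. Thus $C_N(T)\leq D_N(T)$, and $T$ is $p$-completely polynomially bounded when $C_\infty(T)<\infty$. Since $B(E,F)$ is a corner of $B(E\oplus_pF)$, the constant $D_N(T)$ also serves for coefficients in $B(E,F)$ with $E,F\in\Ep$, and $C_N(T)$ also serves for rectangular matrices.

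Both constants are interpreted through one finite dimensional lemma.

\begin{lemma}\label{3Key}
Let $N$ be finite. Let $G$ and $H$ be vector spaces spanned by finite families $(g_l)_{l\in A}$ and $(h_k)_{k\in A'}$. Let $\alpha\colon G\to X$ and $\beta\colon H\to X^*$ be linear maps with $\norm{\alpha g_l}\leq 1$ and $\norm{\beta h_k}\leq 1$ for all $l,k$. Assume either that $C>D_N(T)$, or that $C>C_N(T)$ and both families are bases.

Then there are an integer $r\geq1$ and linear maps $J\colon G\to\ell^p_\Zdb(\ell^p_r)$ and $K\colon H\to\ell^{p'}_\Zdb(\ell^{p'}_r)$ such that $\norm{Jg_l}\leq C$ and $\norm{Kh_k}\leq 1$ for all $l,k$, and
$$
\langle T^n\alpha g,\beta h\rangle=\langle S^nJg,Kh\rangle,\qquad g\in G,\ h\in H,\ 0\leq n\leq N .
$$
\end{lemma}

\begin{proof}
Let $C_0$ be $D_N(T)$ in the first case and $C_N(T)$ in the second. Let $\mathcal V$ be the finite dimensional space of $(N+1)$-tuples of bilinear forms on $G\times H$, and let $b\in\mathcal V$ be given by $b_n(g,h)=\langle T^n\alpha g,\beta h\rangle$. A pair of linear maps $J\colon G\to\ell^p_\Zdb(\ell^p_r)$ and $K\colon H\to\ell^{p'}_\Zdb(\ell^{p'}_r)$, with $r$ arbitrary, defines $[J,K]\in\mathcal V$ by
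$$
[J,K]_n(g,h)=\langle S^nJg,Kh\rangle .
$$
Taking the direct sum of two pairs adds the elements $[J,K]$, the numbers $\norm{Jg}^p$ and the numbers $\norm{Kh}^{p'}$. Replacing $(J,K)$ by $(t^{1/p}J,t^{1/p'}K)$ multiplies all three by $t>0$. Hence
$$
\mathcal K=\bigl\{[J,K]\, :\, \max_l\norm{Jg_l}\leq 1,\ \max_k\norm{Kh_k}\leq 1\bigr\}
$$
is absolutely convex. If $J$ and $K$ have rank one and are supported at $0\in\Zdb$ and $n\in\Zdb$ respectively, then $[J,K]$ is an arbitrary rank one form in position $n$ and vanishes elsewhere. So $\mathcal K$ spans $\mathcal V$ and is a neighbourhood of $0$. We have to show that $b\in C\mathcal K$. By the bipolar theorem, it suffices to prove that $\vert v(b)\vert\leq C_0$ for every $v\in\mathcal V^*$ with $\vert v\vert\leq 1$ on $\mathcal K$.

Fix such a $v$. By homogeneity, $\vert v([J,K])\vert\leq\max_l\norm{Jg_l}\max_k\norm{Kh_k}$ for all pairs. The arrays
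$$
\Bigl(\tfrac1p\norm{Jg_l}^p+\tfrac1{p'}\norm{Kh_k}^{p'}-{\rm Re}\,v([J,K])\Bigr)_{(l,k)\in A\times A'}
$$
form a convex cone in $\Rdb^{A\times A'}$. By Young's inequality, each of them has a nonnegative entry. Separating this cone from the open negative orthant, we find a probability measure on $A\times A'$ against which every such array has a nonnegative mean. Let $\mu$ and $\nu$ be its marginals. Replacing $(J,K)$ by $(e^{i\theta}tJ,t^{-1}K)$ and optimizing in $\theta$ and $t$, we get
\begin{equation}\label{3Dom}
\vert v([J,K])\vert\leq\Bigl(\sum_l\mu_l\norm{Jg_l}^p\Bigr)^{\frac1p}\Bigl(\sum_k\nu_k\norm{Kh_k}^{p'}\Bigr)^{\frac1{p'}}.
\end{equation}

Define $\iota\colon G^*\to\ell^p(A)$ and $\iota'\colon H^*\to\ell^{p'}(A')$ by
$$
\iota f=\bigl(\mu_l^{1/p}f(g_l)\bigr)_l,\qquad \iota'f'=\bigl(\nu_k^{1/p'}f'(h_k)\bigr)_k .
$$
Let $E$ and $E'$ be their ranges, and let $F=(E')^*$. Then $E$ is a subspace of $\ell^p(A)$ and $F$ is a quotient of $\ell^p(A')$, so $E,F\in\Ep$. If both families are bases, then $E$ and $E'$ are coordinate subspaces, so $E$ and $F$ are of the form $\ell^p_m$.

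Write $v=(v_0,\ldots,v_N)$, where each $v_n$ is a bilinear form on $G^*\times H^*$. Let $(f_j)_{j\in\Zdb}$ and $(f'_j)_{j\in\Zdb}$ be finitely supported sequences in $G^*$ and $H^*$. With $r=1$, $Jg=(f_j(g))_j$ and $Kh=(f'_j(h))_j$, inequality (\ref{3Dom}) becomes
\begin{equation}\label{3Dom2}
\Bigl\vert\sum_{n=0}^N\sum_j v_n(f_j,f'_{j+n})\Bigr\vert\leq\Bigl(\sum_j\norm{\iota f_j}^p\Bigr)^{\frac1p}\Bigl(\sum_j\norm{\iota'f'_j}^{p'}\Bigr)^{\frac1{p'}} .
\end{equation}
In particular $\vert v_n(f,f')\vert\leq\norm{\iota f}\norm{\iota'f'}$. Hence $v_n(f,f')=\langle a_n\iota f,\iota'f'\rangle$ for some $a_n\in B(E,F)$. Now (\ref{3Dom2}) says that $\varphi(z)=\sum_{n=0}^Na_nz^n$ satisfies $\norm{\varphi}_p\leq 1$.

Finally write $\alpha=\sum_sx_s\otimes f_s\in X\otimes G^*$ and $\beta=\sum_ty_t\otimes f'_t\in X^*\otimes H^*$, and put
$$
x=\sum_sx_s\otimes\iota f_s\in L^p(\Omega;E),\qquad y=\sum_ty_t\otimes\iota'f'_t\in L^{p'}(\Omega;E').
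$$
The $l$-th coordinate of $x$ is $\mu_l^{1/p}\alpha g_l$, so $\norm{x}\leq 1$. In the same way $\norm{y}\leq 1$. Since $b_n=\sum_{s,t}\langle T^nx_s,y_t\rangle f_s\otimes f'_t$, we have $v(b)=\langle\varphi(T)x,y\rangle$. Therefore $\vert v(b)\vert\leq\norm{\varphi(T)}\leq C_0$.
\end{proof}

The case $N=\infty$ of the next theorem is the announced characterization. The passage to the limit by ultraproducts is classical in this context, see for instance \cite[Section 2]{FG}.

\begin{theorem}\label{3Main}
Let $T\in B(L^p(\Omega))$ and $N\in\{1,2,\ldots,\infty\}$. The following are equivalent.
\begin{itemize}
\item[(i)] $T$ has an $N$-dilation on an $L^p$-space.
\item[(ii)] $D_N(T)<\infty$.
\end{itemize}
In this case $D_N(T)$ is the least cost of such an $N$-dilation, and it is attained with $U$ a positive isometric isomorphism. In particular, $T$ has a loose dilation if and only if (\ref{1VN}) holds with a uniform constant for all $E\in\Ep$.
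\end{theorem}

\begin{proof}
By Lemma \ref{2Transfer}, any $N$-dilation on an $L^p$-space has cost at least $D_N(T)$.

Assume (ii). Consider the quadruples $\tau=(A,A',M,\delta)$, where $A$ and $A'$ are finite nonempty subsets of the unit spheres of $X$ and $X^*$, $M\leq N$ is a positive integer and $\delta>0$. They are directed by letting $A,A',M$ increase and $\delta$ decrease. Let $\U$ be an ultrafilter refining the order filter. For each $\tau$ apply Lemma \ref{3Key}, with $M$ in place of $N$ and $C=D_N(T)+\delta$, to the spaces $G={\rm span}\,A$ and $H={\rm span}\,A'$, their spanning families $A$ and $A'$, and the inclusion maps $\alpha,\beta$. We obtain $J_\tau\colon G\to Z_\tau=\ell^p_\Zdb(\ell^p_{r(\tau)})$ and $K_\tau\colon H\to Z_\tau^*$.

The ultraproduct $Z=\prod_\U Z_\tau$ is an $L^p$-space, and the shifts induce a positive isometric isomorphism $U$ of $Z$. For $x\neq 0$, the vector $J_\tau x$ is defined and has norm at most $(D_N(T)+\delta)\norm{x}$ as soon as $x/\norm{x}\in A$. Hence $Jx=(J_\tau x)_\U$ defines a linear map $J\colon X\to Z$ with $\norm{J}\leq D_N(T)$. Similarly $Ky=(K_\tau y)_\U$ defines a linear contraction $K\colon X^*\to Z^*$. For all $x$, $y$ and $0\leq n\leq N$ we have $\langle T^nx,y\rangle=\langle U^nJx,Ky\rangle$. Since $X$ and $Z$ are reflexive, $Q=K^*$ maps $Z$ into $X$, and $T^n=QU^nJ$.
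\end{proof}

Matrix polynomials give the same conclusion, except for linearity.

\begin{proposition}\label{3Nonlin}
Let $1\leq C<\infty$. Then $C_N(T)\leq C$ if and only if there are an $L^p$-space $Z$, a positive isometric isomorphism $U$ of $Z$, and maps $\xi$ and $\eta$ from the unit spheres of $X$ and $X^*$ into $Z$ and $Z^*$, such that $\norm{\xi(x)}\leq C$, $\norm{\eta(y)}\leq 1$ and
\begin{equation}\label{3NL}
\langle T^nx,y\rangle=\langle U^n\xi(x),\eta(y)\rangle
\end{equation}
for all unit vectors $x,y$ and all integers $0\leq n\leq N$.
\end{proposition}

\begin{proof}
Suppose that $C_N(T)\leq C$. Repeat the previous proof with $G=\Cdb^A$ and $H=\Cdb^{A'}$, equipped with their canonical bases $(g_x)_{x\in A}$ and $(h_y)_{y\in A'}$, and with $\alpha g_x=x$ and $\beta h_y=y$. The second case of Lemma \ref{3Key} applies with the constant $C+\delta$. We set $\xi(x)=(J_\tau g_x)_\U$ and $\eta(y)=(K_\tau h_y)_\U$.

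Conversely, let $\varphi$ be a matrix polynomial of degree at most $N$. For unit vectors $x_l,y_k$ and scalars $s_l,t_k$, (\ref{3NL}) gives
$$
\bigl\langle\varphi(T)(s_lx_l)_l,(t_ky_k)_k\bigr\rangle=\bigl\langle\varphi(U)(s_l\xi(x_l))_l,(t_k\eta(y_k))_k\bigr\rangle .
$$
Hence $\norm{\varphi(T)}\leq C\norm{\varphi(U)}\leq C\norm{\varphi}_p$ by Lemma \ref{2Transfer}.
\end{proof}

We next show that the nonlinearity disappears when $C=1$. The argument relies on the equality case of Clarkson's inequality, as in Lamperti's description of isometries \cite{La}.

\begin{theorem}\label{3Strict}
Let $1<p\neq 2<\infty$ and $T\in B(L^p(\Omega))$. The following are equivalent.
\begin{itemize}
\item[(i)] $\norm{\varphi(T)}\leq\norm{\varphi}_p$ for all matrix polynomials $\varphi$.
\item[(ii)] $\norm{\varphi(T)}\leq\norm{\varphi}_p$ for all matrix polynomials $\varphi$ of degree at most one.
\item[(iii)] There is a positive contraction $R$ on $L^p(\Omega)$ with $\vert Tx\vert\leq R\vert x\vert$ for all $x$.
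\item[(iv)] $T$ has a strict dilation.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (iii)$\Rightarrow$(iv) is the dilation theorem of \cite{AS,CRW,Pe}. Lemma \ref{2Transfer} gives (iv)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial.

Assume (ii), and let $Z,U,\xi,\eta$ be given by Proposition \ref{3Nonlin} with $N=1$ and $C=1$. We claim that, on simple functions, $\xi$ and $\eta$ are restrictions of linear isometries which preserve disjointness of supports. The proof only uses the bounds $\norm{\xi(x)}\leq 1$ and $\norm{\eta(y)}\leq 1$ and the identity
\begin{equation}\label{3Zero}
\langle x,y\rangle=\langle\xi(x),\eta(y)\rangle .
\end{equation}
These are symmetric in $\xi$ and $\eta$, so we may assume that $p<2$ while proving the claim.

For a unit vector $z$ of an $L^p$-space, let $z^\sharp=\overline z\vert z\vert^{p-2}$ be its unique norming functional. By (\ref{3Zero}), $\norm{\xi(x)}=1$ and $\eta(x^\sharp)=\xi(x)^\sharp$. Let $x_1,\ldots,x_m$ be disjointly supported unit vectors of $X$ and put $z_i=\xi(x_i)$. For $i\neq j$, (\ref{3Zero}) gives $\norm{z_i\pm z_j}\geq\norm{x_i\pm x_j}=2^{1/p}$. Thus
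$$
\norm{z_i+z_j}^p+\norm{z_i-z_j}^p\geq 2\bigl(\norm{z_i}^p+\norm{z_j}^p\bigr).
$$
Since $p<2$, complex numbers $s,t$ satisfy
$$
\vert s+t\vert^p+\vert s-t\vert^p\leq 2(\vert s\vert^2+\vert t\vert^2)^{\frac p2}\leq 2(\vert s\vert^p+\vert t\vert^p),
$$
and the last inequality is strict unless $st=0$. Hence the $z_i$ are disjointly supported.

Let $c$ be a unit vector of $\ell^p_m$, and put $x=\sum_ic_ix_i$ and $z=\sum_ic_iz_i$. Then $z$ is a unit vector, and $\langle z,\eta(x^\sharp)\rangle=\langle x,x^\sharp\rangle=1$ by (\ref{3Zero}). The unit vector $\xi(x)$ is normed by the same functional, so $\xi(x)=z$ by strict convexity. By disjointness we also have $\eta(x^\sharp)=z^\sharp=\sum_ic_i^\sharp z_i^\sharp$. We have obtained
$$
\xi\Bigl(\sum_ic_ix_i\Bigr)=\sum_ic_i\,\xi(x_i),\qquad \eta\Bigl(\sum_ic_i^\sharp x_i^\sharp\Bigr)=\sum_ic_i^\sharp\,\eta(x_i^\sharp),
$$
and $c^\sharp$ runs over the whole unit sphere of $\ell^{p'}_m$. Take for the $x_i$ normalized indicator functions of disjoint sets of finite measure. Any two integrable simple functions lie in the span of such a family, and the claim follows.

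Let $J\colon X\to Z$ and $K\colon X^*\to Z^*$ be the resulting linear isometries, extended by density. Then (\ref{3NL}) with $n=1$ gives $T=K^*UJ$. As $J$ preserves disjointness, the formula $J_+1_\Lambda=\vert J1_\Lambda\vert$ defines a positive isometry with $\vert Jx\vert=J_+\vert x\vert$. Define $K_+$ in the same way. By duality, $\vert K^*z\vert\leq K_+^*\vert z\vert$ for $z\in Z$. So (iii) holds with $R=K_+^*UJ_+$.
\end{proof}

\begin{remark}
It is also asked in \cite[Section 4]{AL} whether a contraction can satisfy $\norm{\varphi(T)}\leq\norm{\varphi}_p$ for all \emph{scalar} polynomials without having a strict dilation. It can, for a simple reason. Bohr's inequality $\sum_n\vert a_n\vert 3^{-n}\leq\sup_\Ddb\vert\varphi\vert$ shows that every operator of norm at most $\frac13$ satisfies this estimate (compare \cite{Di}). On the other hand, no nonzero multiple of the Hilbert transform is dominated by a positive operator. So matrix coefficients are needed in Theorem \ref{3Strict}.
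\end{remark}

\section{A $p$-completely polynomially bounded contraction without dilation}

We now show that the finiteness of $C_\infty(T)$ does not imply that of $D_\infty(T)$.

\begin{theorem}\label{4Main}
Let $1<p\neq 2<\infty$. There is a $p$-completely polynomially bounded contraction $T$ on $L^p([0,1])$ with the following properties.
\begin{itemize}
\item[(1)] $T$ has no dilation on any super-reflexive Banach space. In particular, it has no loose dilation.
\item[(2)] There is $c>0$ such that $D_N(T)\geq c\log(N+1)$ for all $N\geq 1$.
\end{itemize}
\end{theorem}

The dual of a super-reflexive space is super-reflexive. By Remark \ref{2Rem} (3) and Theorem \ref{3Main}, we may therefore assume that $p>2$. Put $\delta_i=2^{-i}$ and choose positive numbers $1=w_0>w_1>\cdots$ such that
\begin{equation}\label{4Weights}
w_{i+1}\leq 2^{-i-1}w_i\qquad\hbox{and}\qquad M_{\delta_i}w_{i+1}\leq\delta_iw_i,
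\end{equation}
where $M_\delta$ is the constant of Lemma \ref{2Ros}. Let $X_i$ be the Rosenthal space over $\Ndb$ with the constant weight $w_i$. It is the vector space $\ell^2$, with the norm $\max\{\norm{a}_{\ell^p},w_i\norm{a}_{\ell^2}\}$. Let $Y$ be the $\ell^p$-sum of the spaces $X_i$, $i\geq 0$, and define a contraction $W$ on $Y$ by
$$
W(a_0,a_1,a_2,\ldots)=(0,a_0,a_1,\ldots).
$$

\begin{lemma}\label{4Cpb}
The operator $W$ is $p$-completely polynomially bounded.
\end{lemma}

\begin{proof}
The map $(a_i)_i\mapsto\bigl((a_i)_i,(w_ia_i)_i\bigr)$ is an isomorphic embedding of $Y$ into $\ell^p(\ell^p)\oplus\ell^p(\ell^2)$. It intertwines $W$ with $W_1\oplus W_2$, where $W_1$ is the unilateral shift and $W_2$ is the shift with weights $w_{i+1}/w_i$. The bilateral shift is a strict dilation of $W_1$, so Lemma \ref{2Transfer} applies to $W_1$. Moreover $\norm{W_2}\leq\frac12$ and $\ell^p(\ell^2)$ is a subspace of an $L^p$-space, so Remark \ref{2Rem} (1) applies to $W_2$.
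\end{proof}

The shift $W$ preserves the norm of each basis vector, while it strongly contracts long sums of them. The next lemma uses both facts.

\begin{lemma}\label{4James}
Suppose that $W$ has an $N$-dilation of cost $\kappa$ on a Banach space $Z$. Then there are an ultrapower $\widehat Z$ of $Z$, vectors $z_j\in\widehat Z$ and functionals $z_i^*\in\widehat Z^*$, indexed by the integers $0\leq i,j\leq N$, such that $\sup_j\norm{z_j}\sup_i\norm{z_i^*}\leq\kappa$ and
$$
\langle z_j,z_i^*\rangle=1\quad\hbox{if }j\leq i,\qquad \vert\langle z_j,z_i^*\rangle\vert\leq\kappa 2^{-j}\quad\hbox{if }j>i .
$$
\end{lemma}

\begin{proof}
Let $e_{i,s}\in Y$ be the $s$-th basis vector of $X_i$ and let $e_{i,s}^*$ be the associated coordinate functional. All of them have norm one. Fix a free ultrafilter $\U$ on $\Ndb$, let $\widehat Z$ be the corresponding ultrapower, and put
$$
z_j=\bigl(U^{-j}Je_{j,s}\bigr)_{s,\U},\qquad z_i^*=\bigl((QU^i)^*e_{i,s}^*\bigr)_{s,\U}.
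$$
The norm estimate is clear, and
$$
\langle z_j,z_i^*\rangle=\lim_{s,\U}\,\langle QU^{i-j}Je_{j,s},e_{i,s}^*\rangle .
$$
If $j\leq i$, then $QU^{i-j}J=W^{i-j}$ and the limit equals $1$.

Let $j>i$. Put $R=QU^{i-j}J$, so that $\norm{R}\leq\kappa$, and $r_s=\langle Re_{j,s},e_{i,s}^*\rangle$. Choose unimodular $\zeta_s$ with $\zeta_sr_s=\vert r_s\vert$. Let $\Lambda\subset\Ndb$ be a set of $d$ elements, where $d$ is so large that $d^{1/p}\leq w_jd^{1/2}$. Averaging over independent signs, we get
$$
\sum_{s\in\Lambda}\vert r_s\vert=\mathbb E\Bigl\langle R\sum_{s\in\Lambda}\varepsilon_s\zeta_se_{j,s},\sum_{s\in\Lambda}\varepsilon_se_{i,s}^*\Bigr\rangle\leq\kappa\cdot w_jd^{\frac12}\cdot w_i^{-1}d^{\frac12}.
$$
Hence $\vert r_s\vert\leq\kappa w_j/w_i$ for all but finitely many $s$. Since $w_j/w_i\leq 2^{-j}$ by (\ref{4Weights}), the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{4Main}]
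Let $L=\ell^p(L^p([0,1]))$, which is isometric to $L^p([0,1])$. Let $\Theta_i,\Pi_i$ be the maps of Lemma \ref{2Ros} for $X_i$. They are uniformly bounded, so their direct sums $\Theta\colon Y\to L$ and $\Pi\colon L\to Y$ are bounded, and $\Pi\Theta=I_Y$. The operator $\widetilde W=\Theta W\Pi$ is the shift on $L$ with operator weights $\Theta_{i+1}\Pi_i$. By Lemma \ref{2Ros} and (\ref{4Weights}),
$$
\norm{\Theta_{i+1}\Pi_if}\leq(1+\delta_i)\norm{\Pi_if}_{\ell^p}+M_{\delta_i}\frac{w_{i+1}}{w_i}\,w_i\norm{\Pi_if}_{\ell^2}\leq(1+2\delta_i)\norm{f}.
$$
The numbers $\rho_i=\prod_{j<i}(1+2\delta_j)$ are bounded above and below. Let $P$ be the diagonal operator on $L$ with entries $\rho_i$. Then $T=P^{-1}\widetilde WP$ is a contraction. It is $p$-completely polynomially bounded by Lemma \ref{4Cpb} and Remark \ref{2Rem} (4). Since $W^n=(\Pi P)T^n(P^{-1}\Theta)$ for $n\geq 0$, an $N$-dilation of $T$ gives an $N$-dilation of $W$ on the same space, with the cost multiplied by at most a fixed constant.

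(1): Suppose that $W$ has a dilation on a super-reflexive space $Z$, and apply Lemma \ref{4James} with $N=\infty$. We argue as in James's criterion for reflexivity \cite{Ja}. As $\widehat Z$ is reflexive, $(z_j)$ has a weak cluster point $z$. Let $z^*$ be a weak$^*$ cluster point of $(z_i^*)$. For every $i$ we have $\langle z,z_i^*\rangle=0$, hence $\langle z,z^*\rangle=0$. For every $j$ we have $\langle z_j,z^*\rangle=1$, hence $\langle z,z^*\rangle=1$. This is a contradiction.

(2): Let $N$ be finite and suppose that $W$ has an $N$-dilation of cost $\kappa$ on an $L^p$-space. Then $\widehat Z$ is an $L^p$-space. We test against the Hilbert matrix, as for the triangular projection in \cite{KP}. Let $h_p$ be the norm of the matrix $[(i-j)^{-1}]_{i\neq j}$ on $\ell^p_\Zdb$. By Fubini's theorem it has the same norm on $\ell^p_\Zdb(\widehat Z)$, so
$$
\Bigl\vert\sum_{0\leq i\neq j\leq N}\frac{\langle z_j,z_i^*\rangle}{i-j}\Bigr\vert\leq h_p(N+1)\kappa .
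$$
The terms with $i>j$ add up to
$$
\sum_{i=1}^N\sum_{n=1}^i\frac1n\geq\log\bigl((N+1)!\bigr)\geq\frac{N+1}{2}\log(N+1).
$$
The terms with $i<j$ contribute at most $\kappa\sum_jj2^{-j}=2\kappa$ in absolute value. Hence $2(h_p+1)\kappa\geq\log(N+1)$, and (2) follows from Theorem \ref{3Main}.
\end{proof}

\begin{remark}\label{4Sharp}
The growth in (2) is maximal: every power bounded operator $T$ on $X=L^p(\Omega)$ satisfies $D_N(T)\lesssim\log(N+1)$. This follows from Haase's transference method for semigroups \cite{Ha}. Let $\alpha_j$ and $\beta_j$ be the Taylor coefficients of $(1-z)^{-1/p'}$ and $(1-z)^{-1/p}$. Then $\vert\alpha_j\vert\lesssim(j+1)^{-1/p}$, $\vert\beta_j\vert\lesssim(j+1)^{-1/p'}$ and $\sum_{i+j=n}\beta_i\alpha_j=1$. Define $J\colon X\to\ell^p_\Zdb(X)$ by $(Jx)_{-j}=\alpha_jT^jx$ for $0\leq j\leq N$, the other entries being $0$, and put $Qf=\sum_{i=0}^N\beta_iT^if_i$. Then $QS^nJ=T^n$ for $0\leq n\leq N$, and $\norm{Q}\norm{J}\lesssim\log(N+1)$. So $p$-complete polynomial boundedness does not improve the general bound at all.
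\end{remark}

\section{Ritt operators which are not $R$-Ritt}

By Theorem \ref{2AL}, the phenomenon of the previous section cannot occur for $R$-Ritt operators. We show that it does occur for Ritt operators, and that a dilation does not restore $R$-boundedness. An operator $T$ is called polynomially bounded if $\norm{\varphi(T)}\lesssim\sup_\Ddb\vert\varphi\vert$ for scalar polynomials.

\begin{theorem}\label{5Main}
Let $1<p\neq 2<\infty$.
\begin{itemize}
\item[(1)] There is a Ritt operator on $L^p([0,1])$ which is polynomially bounded and $p$-completely polynomially bounded, but has no dilation on any UMD space.
\item[(2)] There is a Ritt operator on $L^p([0,1])$ which is polynomially bounded and has a loose dilation, but is not $R$-Ritt.
\end{itemize}
\end{theorem}

Neither operator satisfies condition (i) of Theorem \ref{2AL}. A polynomially bounded Ritt operator failing this condition was constructed, on a suitable Banach space, by Lancien and Le Merdy \cite{LL}, building on Kalton's example of a sectorial operator whose $H^\infty$-calculus angle exceeds its sectoriality angle \cite{Ka}. See \cite{KLW} for sectorial examples on subspaces of $L^p$.

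All the properties in the theorem are stable under duality, so we assume that $p>2$. By Lemma \ref{2Ros} and Remark \ref{2Rem} (4), it is enough to construct the two operators on a Rosenthal space. Let $F$ be the space of sequences $u=(u_i)_{i\geq 1}$ with
$$
\norm{u}_F=\Bigl(\sum_{i\geq 1}4^{ip}\vert u_i\vert^p\Bigr)^{\frac1p}<\infty .
$$
Note that $\norm{u}_{\ell^2}\leq\norm{u}_F$. Let $X$ be the space of sequences $x=(x_k)_{k\geq 1}$ in $F$ for which
$$
\norm{x}=\max\Bigl\{\Bigl(\sum_k\norm{x_k}_F^p\Bigr)^{\frac1p},\ \Bigl(\sum_k\norm{x_k}_{\ell^2}^2\Bigr)^{\frac12}\Bigr\}
$$
is finite. The map $(x_{k,i})\mapsto(4^ix_{k,i})$ is an isometry from $X$ onto the Rosenthal space over $\Ndb^2$ with weight $w_{k,i}=4^{-i}$. The canonical vectors and coordinate functionals of $X$ satisfy
\begin{equation}\label{5Basis}
\norm{e_{k,i}}=4^i,\qquad\norm{e_{k,i}^*}=4^{-i}.
\end{equation}

Let $V$ be the backward shift, $(Vu)_i=u_{i+1}$. It has norm $\frac14$ on $F$ and norm $1$ on $\ell^2$. For $h\in H^\infty(\Ddb)$, the operator $h(V)=\sum_n\widehat h(n)V^n$ on $F$ has norm at most $2\sup_{\vert z\vert\leq 1/2}\vert h(z)\vert$, by Cauchy's inequalities. It is the restriction of a Toeplitz operator on $\ell^2$, of norm at most $\norm{h}_\infty$. Hence a bounded sequence $(h_k)_{k\geq 1}$ in $H^\infty(\Ddb)$ defines an operator $[h_k]$ on $X$ by
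$$
[h_k]x=\bigl(h_k(V)x_k\bigr)_{k\geq 1}.
$$
This assignment is a unital algebra homomorphism. Since $\sup_k\norm{x_k}_F\leq\norm{x}\leq\sum_k\norm{x_k}_F$, we have the two estimates
\begin{equation}\label{5Two}
\norm{[h_k]}\leq 2\sup_k\norm{h_k}_\infty,\qquad\norm{[h_k]}\leq 2\sum_k\sup_{\vert z\vert\leq\frac12}\vert h_k(z)\vert .
\end{equation}

\begin{lemma}\label{5Ritt}
Let $h_k\colon\Ddb\to\Ddb$, $k\geq 1$, be holomorphic functions such that
$$
\vert 1-h_k(z)\vert\leq 3\cdot 2^{-k}\quad\hbox{and}\quad\vert h_k(z)\vert\leq 1-\tfrac16\,2^{-k}\qquad\hbox{for }\vert z\vert\leq\tfrac12 .
$$
Then $T=[h_k]$ is Ritt, polynomially bounded and $p$-completely polynomially bounded.
\end{lemma}

\begin{proof}
We have $\varphi(T)=[\varphi\circ h_k]$ for scalar polynomials, so the first estimate in (\ref{5Two}) gives polynomial boundedness. The second one gives
$$
n\norm{T^n-T^{n-1}}\leq 6\sum_kn2^{-k}\bigl(1-\tfrac16\,2^{-k}\bigr)^{n-1},
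$$
which is bounded in $n$. Thus $T$ is Ritt.

The diagonal map embeds $X$ isomorphically into $\ell^p(F)\oplus\ell^2(\ell^2)$, and $T$ is the restriction of an operator $T_1\oplus T_2$ given by the same formula. Here $T_2$ is a Hilbert space contraction, so Remark \ref{2Rem} (2) applies to it. For a matrix polynomial $\varphi$, the operator $\varphi(T_1)$ is the $\ell^p$-sum of the operators $(\varphi\circ h_k)(V)$ on $\ell^p_m(F)$. By Remark \ref{2Rem} (1), each of them has norm at most $2\norm{\varphi}_p$.
\end{proof}

For the first example we use the disc automorphisms
\begin{equation}\label{5Mob}
h_k(z)=\frac{z+r_k}{1+r_kz},\qquad g_k(\zeta)=\frac{\zeta-r_k}{1-r_k\zeta},\qquad r_k=1-2^{-k},
\end{equation}
which are inverse to each other.

\begin{lemma}\label{5Mult}
For $\chi\in C^\infty(\Tdb)$, $d\geq 1$ and signs $\varepsilon_k$, we have
$$
\Bignorm{\sum_{k=1}^d\varepsilon_k\,(\chi\circ g_k)(1-g_k^2)}_{\M}\lesssim\norm{\chi}_\infty+\var(\chi,\Tdb),
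$$
with an absolute constant.
\end{lemma}

\begin{proof}
Direct computation gives
$$
g_k'(\zeta)=\frac{1-r_k^2}{(1-r_k\zeta)^2},\qquad 1-g_k(\zeta)^2=(1-\zeta^2)g_k'(\zeta).
$$
For $\zeta\in\Delta_j$ we have $\vert 1-r_k\zeta\vert^2=(1-r_k)^2+r_k\vert 1-\zeta\vert^2\gtrsim(2^{-k}+2^{-j})^2$, hence $2^{-j}\vert g_k'(\zeta)\vert\lesssim 2^{-\vert j-k\vert}$. Both $\vert 1-\zeta^2\vert$ and the length of $\Delta_j$ are $\lesssim 2^{-j}$. Therefore
$$
\sup_{\Delta_j}\vert 1-g_k^2\vert+\var(1-g_k^2,\Delta_j)\lesssim 2^{-\vert j-k\vert}.
$$
As $g_k$ is a diffeomorphism of $\Tdb$, we have $\var(\chi\circ g_k,\Tdb)=\var(\chi,\Tdb)$. By the product rule, the supremum and the variation on $\Delta_j$ of the $k$-th term are $\lesssim 2^{-\vert j-k\vert}(\norm{\chi}_\infty+\var(\chi,\Tdb))$. Summing over $k$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{5Main} (1)]
Let $T=[h_k]$, with $h_k$ as in (\ref{5Mob}). The identities
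$$
1-h_k(z)=\frac{(1-r_k)(1-z)}{1+r_kz},\qquad 1-\vert h_k(z)\vert^2=\frac{(1-r_k^2)(1-\vert z\vert^2)}{\vert 1+r_kz\vert^2}
$$
show that Lemma \ref{5Ritt} applies. Suppose that $T$ has a dilation on a UMD space, and put $\Phi(m)=\sum_{n\in\Zdb}\widehat m(n)QU^nJ$ for $m\in C^\infty(\Tdb)$. By Theorem \ref{2Marc}, this linear map satisfies
\begin{equation}\label{5Phi}
\norm{\Phi(m)}\lesssim\norm{m}_{\M},\qquad\hbox{and}\qquad\Phi(m)=[m\circ h_k]\ \hbox{ if $m$ is holomorphic near $\overline\Ddb$.}
\end{equation}
We show that these two properties are incompatible.

For $k\geq 1$ and $n\in\Zdb$, let $m_{k,n}=g_k^n(1-g_k^2)$. For $i\neq j$ put
$$
t_k(i,j)=\bigl\langle\Phi(m_{k,j-i})e_{k,j},e_{k,i}^*\bigr\rangle .
$$
If $n=j-i>0$, then $m_{k,n}$ is holomorphic near $\overline\Ddb$, and $\Phi(m_{k,n})$ acts on the $k$-th copy of $F$ as $V^n-V^{n+2}$. Hence
\begin{equation}\label{5Plus}
t_k(i,j)=1,\qquad j>i.
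\end{equation}
For any $n\neq 0$ we have $\norm{m_{k,n}}_{\M}\lesssim\vert n\vert$, since $\var(g_k^n,\Tdb)=2\pi\vert n\vert$. By (\ref{5Basis}) and (\ref{5Phi}),
\begin{equation}\label{5Minus}
\vert t_k(i,j)\vert\lesssim(i-j)\,4^{-(i-j)},\qquad j<i.
\end{equation}

Fix $N\geq 2$ and let
$$
\chi(\zeta)=\sum_{0<\vert n\vert<N}\Bigl(1-\frac{\vert n\vert}{N}\Bigr)\frac{\zeta^n}{n}.
$$
The derivative of $t\mapsto\chi(e^{it})$ is $i(\mathcal F_N-1)$, where $\mathcal F_N$ is the Fej\'er kernel, and $\chi(1)=0$. So $\norm{\chi}_\infty\leq\var(\chi,\Tdb)\leq 4\pi$. Choose $d$ so large that $4^N(dN)^{1/p}\leq(dN)^{1/2}$. For $\omega\in\Tdb$ and signs $\varepsilon_k,\varepsilon_k'$, put
$$
m=\sum_{k=1}^d\varepsilon_k\,\chi(\omega g_k)(1-g_k^2)=\sum_{k=1}^d\sum_{0<\vert n\vert<N}\varepsilon_k\,\omega^n\Bigl(1-\frac{\vert n\vert}{N}\Bigr)\frac{m_{k,n}}{n},
$$
$$
x=\sum_{k=1}^d\sum_{j=1}^N\varepsilon_k'\,\omega^{-j}e_{k,j},\qquad y=\sum_{k=1}^d\sum_{i=1}^N\varepsilon_k\varepsilon_k'\,\omega^ie_{k,i}^* .
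$$
The choice of $d$ gives $\norm{x}=(dN)^{1/2}$, and $\norm{y}\leq(dN)^{1/2}$ because the norm of $X$ dominates the $\ell^2$-norm. By Lemma \ref{5Mult} and (\ref{5Phi}), $\vert\langle\Phi(m)x,y\rangle\vert\lesssim dN$.

Now average over independent uniform $\omega$, $\varepsilon_k$ and $\varepsilon_k'$. The signs force the three indices $k$ to coincide, and $\omega$ forces $n=j-i$. We obtain
$$
\Bigl\vert\sum_{k=1}^d\sum_{1\leq i\neq j\leq N}\Bigl(1-\frac{\vert j-i\vert}{N}\Bigr)\frac{t_k(i,j)}{j-i}\Bigr\vert\lesssim dN .
$$
By (\ref{5Minus}), the terms with $j<i$ contribute $\lesssim dN$. By (\ref{5Plus}), those with $j>i$ add up to
$$
dN\sum_{n=1}^{N-1}\frac1n\Bigl(1-\frac nN\Bigr)^2\geq dN(\log N-2).
$$
None of the implied constants depends on $N$ or $d$, so this is impossible for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{5Main} (2)]
Let $b(z)=(1-z)^{1/2}$ and put
$$
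v_k=1-2^{-k}b,\qquad\omega_k=e^{i2^{-k}},\qquad T_0=[v_k],\qquad T=[\omega_kv_k].
$$
On $\Ddb$ we have $\vert b\vert\leq\sqrt2$ and ${\rm Re}\,b\geq\vert b\vert/\sqrt2$. This gives $\vert v_k\vert^2\leq 1-2^{-k}\vert b\vert/\sqrt2$, and hence
\begin{equation}\label{5Stolz}
\vert 1-v_k\vert=2^{-k}\vert b\vert\leq 2\sqrt2\,(1-\vert v_k\vert).
\end{equation}
Since $\vert b(z)\vert\geq 1/\sqrt2$ for $\vert z\vert\leq\frac12$, and $\vert 1-\omega_k\vert\leq 2^{-k}$, Lemma \ref{5Ritt} applies to both $T_0$ and $T$.

By (\ref{5Stolz}), the sets $v_k(\Ddb)$ all lie in one Stolz domain $B_\gamma$. So $\norm{\varphi(T_0)}\leq 2\sup_{B_\gamma}\vert\varphi\vert$ for scalar polynomials, by (\ref{5Two}). The associated Ritt operator $\widetilde{T_0}$ on $L^p([0,1])$ is similar to $T_0\oplus 0$, so it satisfies condition (i) of Theorem \ref{2AL}. Consequently $T_0$ has a dilation $T_0^n=QU^nJ$ on an $L^p$-space $Z$.

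For $t=(t_k)\in\Tdb^\Ndb$, let $\sigma_t=[t_k]$. This is a strongly continuous isometric representation of the compact group $\Tdb^\Ndb$ on $X$. It commutes with $T_0$, and $T=\sigma_\omega T_0$ with $\omega=(\omega_k)$. On the $L^p$-space $L^p(\Tdb^\Ndb;Z)$, define
$$
(J'x)(t)=J\sigma_tx,\qquad(U'f)(t)=Uf(\omega t),\qquad Q'f=\int_{\Tdb^\Ndb}\sigma_t^{-1}Qf(t)\,dt .
$$
The powers $U'^n$, $n\in\Zdb$, are uniformly bounded, and for $n\geq 0$,
$$
Q'U'^nJ'x=\int_{\Tdb^\Ndb}\sigma_t^{-1}T_0^n\sigma_{\omega^nt}\,x\,dt=T^nx .
$$
Thus $T$ has a loose dilation.

Suppose that $T$ is $R$-Ritt. For $u\in F$, let $u^{(k)}\in X$ have $u$ as its $k$-th entry and $0$ elsewhere. Then $(\omega_k-T)u^{(k)}=\omega_k2^{-k}(b(V)u)^{(k)}$, that is,
$$
u^{(k)}=c_k\,(\omega_k-1)(\omega_k-T)^{-1}(b(V)u)^{(k)},\qquad c_k=\frac{\omega_k2^{-k}}{\omega_k-1},
$$
and $\vert c_k\vert\leq 2$. Applying (\ref{2Res}) to these identities for $1\leq k\leq d$, we get
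$$
d^{\frac12}\norm{u}_{\ell^2}\lesssim\max\bigl\{d^{\frac1p}\norm{b(V)u}_F,\ d^{\frac12}\norm{b(V)u}_{\ell^2}\bigr\}.
$$
Letting $d\to\infty$ yields $\norm{u}_{\ell^2}\lesssim\norm{b(V)u}_{\ell^2}$ for $u\in F$. Using this twice, we find $\norm{u}_{\ell^2}\lesssim\norm{u-Vu}_{\ell^2}$. For the indicator $u$ of $\{1,\ldots,N\}$ this reads $\sqrt N\lesssim 1$, a contradiction.
\end{proof}

\begin{remark}
(1) Only (\ref{5Phi}) was used to reach a contradiction in the proof of Theorem \ref{5Main} (1). Equip the trigonometric polynomials with the norm $\norm{m(S)}_{B(\ell^p_\Zdb)}$. Any bounded linear extension of $\varphi\mapsto\varphi(T)$ to this space would yield a map $\Phi$ satisfying (\ref{5Phi}), by the scalar Marcinkiewicz theorem. So this $p$-completely bounded homomorphism into $B(L^p([0,1]))$ has no bounded linear extension at all from analytic to trigonometric polynomials. This may be compared with \cite{Lee}.

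(2) By Theorems \ref{3Strict} and \ref{4Main}, the condition $C_\infty(T)=1$ implies the existence of a dilation, whereas $C_\infty(T)<\infty$ does not. We do not know whether, for $p\neq 2$, there is $\delta_p>0$ such that every operator on $L^p$ with $C_\infty(T)<1+\delta_p$ has a loose dilation.
\end{remark}

\end{document}
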